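\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\def\qed{\hfill$\Box$}

\title{Multichromatic numbers, Stahl's conjecture,\\ and local colorings of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giving $qk$ colors to every vertex of the Kneser graph $KG(n,k)$, with disjoint
color sets on adjacent vertices, takes exactly $qn$ colors. Stahl conjectured in
1976 that one more color per vertex costs $n-2k+2$ further colors, whatever $q$
is. The case $q=0$ is the Lov\'asz-Kneser theorem. For $q\ge1$ and bounded $n/k$
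the lower bounds in the literature guarantee only a bounded number of further
colors.

We show that more than $(n-2k)^2/(15000n)$ further colors are always needed.
Thus the conjectured cost is correct up to a constant factor, uniformly in $q$,
whenever $n\ge(2+\varepsilon)k$. We also show that for large $q$ the cost is at
most the local chromatic number. Hence Stahl's conjecture implies that Kneser
graphs have equal local and ordinary chromatic numbers. The conjecture itself is
not settled here.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\dots,n\}$ and $n\ge2k$. The vertices of the Kneser graph $KG(n,k)$
are the $k$-subsets of $[n]$, and disjoint sets are adjacent. Its fractional
chromatic number $\chi_f$ is $n/k$ by the Erd\H os-Ko-Rado theorem \cite{EKR},
while its chromatic number $\chi$ is $n-2k+2$ by Lov\'asz's theorem \cite{Lov}.

Simonyi and Tardos \cite{ST} investigated where the local chromatic number
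$\psi$ lies in this large gap. Here $\psi(G)$, introduced in \cite{EFHKRS}, is
the least number for which $G$ has a proper coloring with at most $\psi(G)-1$
colors in the neighborhood of each vertex. It satisfies $\chi_f\le\psi\le\chi$,
see \cite{KPS}. The Zig-zag theorem of \cite{ST} gives $\psi\ge\chi/2+1$ for
Kneser graphs, so $\psi$ has the order of magnitude of the upper end of the gap.
Our subject is an older parameter in the same gap, for which we ask the same
question.

\begin{defi} {\rm(\cite{St76})}
An {\em $r$-fold coloring} of a graph $G$ assigns a set of $r$ colors to each
vertex so that adjacent vertices get disjoint sets. The {\em multichromatic
number} $\chi_r(G)$ is the least number of colors in an $r$-fold coloring of $G$.
\end{defi}

An $r$-fold coloring with $N$ colors is a homomorphism to $KG(N,r)$. The
following conjecture would therefore decide exactly which Kneser graphs admit a
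homomorphism to which.

\medskip\noindent
{\bf Conjecture} (Stahl \cite{St76}): For $n\ge2k$, $q\ge0$ and $1\le s\le k$,
$$\chi_{qk+s}(KG(n,k))=qn+2s+(n-2k).$$

Stahl proved that the right-hand side is an upper bound. He also proved that
$\chi_{qk}(KG(n,k))=qn$ and that
\begin{equation}\label{eq:step}
\chi_{r+1}(G)\ge\chi_r(G)+2
\end{equation}
for every graph $G$ with an edge. So everything depends on the case $s=1$, that
is, on the following number.

\begin{defi}
The {\em excess} of $KG(n,k)$ is
$$\sigma(n,k)=\min_{q\ge0}\bigl(\chi_{qk+1}(KG(n,k))-qn\bigr).$$
\end{defi}

The conjecture holds for $KG(n,k)$ if and only if $\sigma(n,k)=n-2k+2$. This is
known for $n\le2k+1$ and for $k\le3$ (Stahl \cite{St76,St98}), and for $KG(10,4)$
(Kincses, Makay, Mar\'oti, Oszt\'enyi, and Z\'adori \cite{KMMOZ}). The formula
also holds when $k-s\le k/(n-2k)$, see Oszt\'enyi \cite{Osz} and van den Heuvel
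and Xu \cite{HX}.

The general lower bounds are of two kinds. Stahl \cite{St98} proved
$\sigma(n,k)\ge n-k^2+k-2$, which is informative only when $n$ is at least about
$k^2$. The fractional chromatic number gives $\sigma(n,k)\ge n/k$, and splitting
the ground set improves this by a factor of at most $3/2$, see \cite{HX}. For
$KG(\lfloor5k/2\rfloor,k)$, say, these bounds leave the excess anywhere between
a constant and about $k/2$. We prove that it grows linearly in $k$.

\section{Results}

Our main result, proved in Section~\ref{sect:low}, is the following.

\begin{thm}\label{thm:main}
For all $n>2k$ and $q\ge0$,
$$\chi_{qk+1}(KG(n,k))>qn+\frac{(n-2k)^2}{15000\,n}.$$
\end{thm}

In the language of set systems, among the $k$-subsets of $[n]$ any
$\lfloor qn+(n-2k)^2/(15000n)\rfloor$ intersecting families leave some set
covered at most $qk$ times. No relation between $q$ and the other parameters is
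assumed.

If $n\ge(2+\varepsilon)k$, then $(n-2k)/n\ge\varepsilon/(2+\varepsilon)$.
Theorem~\ref{thm:main}, inequality~(\ref{eq:step}) and Stahl's upper bound thus
give the order of magnitude of the last term in the conjecture.

\begin{cor}\label{cor:order}
For every $\varepsilon>0$ there is a $c>0$ such that for $n\ge(2+\varepsilon)k$,
$q\ge0$ and $1\le s\le k$,
$$qn+2s+c(n-2k)-2\le\chi_{qk+s}(KG(n,k))\le qn+2s+(n-2k).$$
\end{cor}

In Section~\ref{sect:up} we relate the excess to the local chromatic number.

\begin{thm}\label{thm:local}
For $G=KG(n,k)$ we have
$$\chi_f(G)\le\sigma(n,k)\le\psi(G)\le\chi(G).$$
In particular, Stahl's conjecture implies $\psi(KG(n,k))=n-2k+2$.
\end{thm}

A proof of the conjecture would therefore have to gain a factor of two over what
the Zig-zag theorem gives for $\psi$. Corollary~\ref{cor:order} says that for
$n\ge(2+\varepsilon)k$ even the smaller parameter $\sigma$ is comparable to
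$\chi$.

These results fall short of the conjecture. The constant in
Theorem~\ref{thm:main} is far from the conjectured one, and the theorem gives
nothing new when $n-2k$ is of order $\sqrt n$ or smaller. In
Section~\ref{sect:rem} we describe a statement about the cube that would imply
the exact formula.

\section{Lower bound}\label{sect:low}

A {\em star} is the family of all sets containing a given point. The arguments
for large $n$ in \cite{CGJ,St98,HX} use the Hilton-Milner theorem to find color
classes contained in stars. When $n/k$ is bounded, an intersecting family can be
exponentially close to a star without lying in one, and this approach is no
longer available.

We compare the large color classes to stars instead, and call a color an
{\em error} on a set if the comparison does not account for it. We show that all
errors on a typical set of nearly $n/2$ points can be removed by deleting few
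points. On what remains the number of colors is bounded by a linear function with
integer coefficients, and integrality finishes the proof.

\subsection{Preliminaries on up-sets}

An {\em up-set} is a family $\UU$ of subsets of $[n]$ closed under taking
supersets. We write $\mu_j(\UU)$ for the proportion of the $j$-subsets of $[n]$
that belong to $\UU$, and we put
$$\alpha_j(\UU)=\frac nj\,\mu_j(\UU).$$
We omit $\UU$ when it is clear from the context. The sequence $\mu_j$ is
non-decreasing, and a star has $\alpha_j=1$ for all $j$. Every intersecting
family of non-empty sets lies in a {\em maximal} intersecting family of subsets
of $[n]$. The latter is an up-set containing exactly one set from each
complementary pair.

The first lemma is standard. We include its proof by Katona's circle method
\cite{Kat}.

\begin{lem}\label{lem:kat}
If $n\ge3$, $\UU$ is an intersecting up-set, and $1\le j\le n/2$, then
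$\alpha_j\le1$ and $\alpha_j\le\alpha_{j+1}$.
\end{lem}

\proof
Arrange $[n]$ in a random cyclic order and let $s_i$ be the number of arcs of
length $i$ that belong to $\UU$. Then $\E s_i=n\mu_i$. Katona's lemma states that
at most $j$ arcs of length $j\le n/2$ can be pairwise intersecting, so
$s_j\le j$. If $s_j>0$, then extending these arcs by one point in either
direction shows $s_{j+1}\ge s_j+1$. Hence $s_{j+1}\ge\frac{j+1}{j}s_j$ always
holds. Taking expectations gives both claims.
\qed

\medskip
Two $j$-sets are adjacent in the {\em Johnson graph} $J(n,j)$ if they share $j-1$
points. If $(A,A')$ is a uniformly random ordered pair of adjacent $j$-sets, then
for every up-set $\UU$
\begin{equation}\label{eq:swap}
\Pr(A\notin\UU,\ A'\in\UU)\le\Pr(A\notin\UU,\ A\cup A'\in\UU)=\mu_{j+1}-\mu_j.
\end{equation}
The Laplacian of $J(n,j)$ has eigenvalues $i(n+1-i)$ for $0\le i\le\min(j,n-j)$.
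The eigenspace for $i=0$ consists of the constants. The eigenspace for $i=1$ is
spanned by the functions $x_v-j/n$, where $x_v(A)$ is the indicator of $v\in A$.
See, e.g., \cite{GM} for these facts.

\begin{lem}\label{lem:spec}
Let $\UU$ be an up-set, $1\le j\le n-1$, $p=j/n$, and $a=\mu_j$. Let $b_v$ be the
proportion of members of $\UU$ among the $j$-sets avoiding $v$, and let
$$W=\frac{(n-1)(1-p)}{np}\sum_{v\in[n]}(a-b_v)^2.$$
Then
$$j(n-j)(\mu_{j+1}-\mu_j)\ \ge\ 2(n-1)a(1-a)-(n-2)W\ \ge\ na(1-a).$$
\end{lem}

\proof
Let $f$ be the indicator of $\UU$ on the $j$-sets, with the uniform probability
measure. The covariance of $f$ and $x_v$ is $(1-p)(a-b_v)$, and these numbers sum
to zero. The covariance matrix of the $x_v$ is $\frac{n}{n-1}p(1-p)$ times the
orthogonal projection onto the vectors with zero sum. Therefore $W$ is the
squared norm of the component of $f$ in the eigenspace for $i=1$. In particular,
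$W$ is at most the variance $a(1-a)$ of $f$, which gives the second inequality.

By (\ref{eq:swap}), the quadratic form of the Laplacian at $f$ is at most
$j(n-j)(\mu_{j+1}-\mu_j)$. The eigenvalues with $i\ge2$ are at least $2(n-1)$, so
this form is at least $nW+2(n-1)(a(1-a)-W)$. This gives the first inequality.
\qed

\subsection{Leaving an up-set by deleting points}

For an up-set $\EE$ not containing the empty set, define
$$\tau_\EE(A)=\min\{|X|:\ X\subseteq A,\ A\setminus X\notin\EE\}.$$
We bound the average of $\tau_\EE$ linearly in the growth of the density of
$\EE$. Linearity is essential, as the bound will be summed over arbitrarily many
colors. The proof is a step-by-step coupling of the kind used by Marton
\cite{Mar} for concentration of measure.

\begin{lem}\label{lem:del}
Let $\EE$ be an up-set and $1\le j\le n-1$, and assume $\mu_j(\EE)<1$. For a
uniformly random $j$-set $A$,
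$$\E\,\tau_\EE(A)\le\frac{j\,(\mu_{j+1}(\EE)-\mu_j(\EE))}{1-\mu_j(\EE)}.$$
\end{lem}

\proof
For a permutation $\pi$ of $[n]$ let $A(\pi)=\{\pi(1),\dots,\pi(j)\}$, and let
$f(\pi)$ be the indicator of $A(\pi)\notin\EE$. With $\pi$ uniformly random, put
$$M_i=\E\bigl(f\mid\pi(1),\dots,\pi(i)\bigr)\qquad(0\le i\le j).$$
Thus $M_0=1-\mu_j$ and $M_j=f$. Let $\nu_i$ be the probability measure with
density $M_i/M_0$ with respect to the uniform measure.

Fix $1\le i\le j$. The first $i-1$ entries have the same distribution under
$\nu_{i-1}$ and $\nu_i$. Under both measures, given the first $i$ entries, the
remaining ones are in uniformly random order. We can therefore couple the two
measures as follows. Choose the first $i-1$ entries equal, and couple the $i$th
entries so that they differ with the least possible probability. Complete the
first permutation at random. If the $i$th entries agree, let the second
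permutation equal the first. Otherwise obtain it from the first by exchanging
these two values. The permutations differ with probability
$\E(M_i-M_{i-1})_+/M_0$, and in that case at most one point of $A(\pi)$ is
replaced.

To estimate this probability, take $\pi$ uniform and obtain $\pi'$ by exchanging
its entries in positions $i$ and $l$, where $l$ is uniform in $\{i,\dots,n\}$.
Given $\pi(1),\dots,\pi(i)$, the permutation $\pi'$ is a uniformly random
completion of $\pi(1),\dots,\pi(i-1)$. Hence
$$M_i-M_{i-1}=\E\bigl(f(\pi)-f(\pi')\mid\pi(1),\dots,\pi(i)\bigr).$$
If $l\le j$, then $A(\pi')=A(\pi)$. If $l>j$, then $(A(\pi),A(\pi'))$ is a
uniformly random adjacent pair. By (\ref{eq:swap}),
$$\E(M_i-M_{i-1})_+\le\Pr\bigl(f(\pi)=1,\ f(\pi')=0\bigr)\le\mu_{j+1}-\mu_j.$$

Composing the $j$ couplings, we obtain a uniformly random $j$-set $A$ together
with a set $A^*\notin\EE$ such that
$\E|A\setminus A^*|\le j(\mu_{j+1}-\mu_j)/M_0$. Since $A\cap A^*\notin\EE$, we
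have $\tau_\EE(A)\le|A\setminus A^*|$.
\qed

\subsection{Centers of large intersecting families}

Intersecting families of nearly maximum size are close to stars. For spectral
proofs, based on the theorem of Friedgut, Kalai, and Naor \cite{FKN} and its
relatives, see Friedgut \cite{Fri} and Das and Tran \cite{DT}. The first half of
the next proof is in their spirit. What we need in addition is that the density
of the part outside the star grows slowly.

\begin{lem}\label{lem:center}
Let $n\ge1000$, let $1\le w\le n/12$ be an integer, and put
$m=\lfloor n/2\rfloor$ and $h=m-w-1$. Let $\UU$ be a maximal intersecting family
with $\alpha_h(\UU)\ge1-\delta$, where $0\le\delta\le w/(10n)$. Then there is a
point $v$ for which the up-set $\EE=\{U:\ U\setminus\{v\}\in\UU\}$ satisfies
$$\mu_m(\EE)-\mu_{h+1}(\EE)\le4\delta.$$
\end{lem}

\proof
Note that $\delta\le1/120$ and $h\ge0.41n$. Below, $\alpha_i$ and $\mu_i$ refer
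to $\UU$ unless indicated otherwise.

We first find $v$. By Lemma~\ref{lem:kat},
$1-\delta\le\alpha_{h+1}\le\dots\le\alpha_m\le1$. So there is a $j$ with $h<j<m$
and
$$\alpha_{j+1}-\alpha_j\le\frac\delta w\le\frac1{10n}.$$
We use the notation of Lemma~\ref{lem:spec} for this $j$. We have
$(1-\delta)p\le a\le p$, hence $a(1-a)\ge(1-\delta)p(1-p)$. Also
$$n(\mu_{j+1}-\mu_j)=\alpha_{j+1}+j(\alpha_{j+1}-\alpha_j)\le1.05.$$
Lemma~\ref{lem:spec} now gives
$(n-2)W\ge\bigl(2(n-1)(1-\delta)-1.05n\bigr)p(1-p)$, and so
\begin{equation}\label{eq:W}
W\ge0.9\,p(1-p).
\end{equation}

Let $u$ be any point. Among the $(j+1)$-sets containing $u$ the density of $\UU$
is at least $b_u$, because $\UU$ is an up-set. Among those avoiding $u$ it is at
least $\frac{j+1}jb_u$, by Lemma~\ref{lem:kat} on the ground set
$[n]\setminus\{u\}$. Thus
$$\mu_{j+1}\ge\left(\frac{j+1}n+\frac{n-j-1}n\cdot\frac{j+1}j\right)b_u
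=\frac{(j+1)(n-1)}{nj}\,b_u.$$
This means $b_u\le\alpha_{j+1}j/(n-1)$, and therefore
$$b_u-a\le\frac p{n-1}\bigl(\alpha_j+n(\alpha_{j+1}-\alpha_j)\bigr)
\le\frac{1.1p}{n-1}=:\eta.$$
The numbers $y_u=a-b_u$ sum to zero and are at least $-\eta$. Let $y_v$ be the
largest of them. From $\sum_u(y_v-y_u)(y_u+\eta)\ge0$ we get
$\sum_uy_u^2\le n\eta y_v$, that is, $W\le1.1(1-p)y_v$. With (\ref{eq:W}) this
gives $y_v\ge0.8p$, and so $b_v\le0.2p\le0.1$.

We now estimate the growth. Let $\beta_i$ be the density of $\UU$ among the
$i$-subsets of $[n]\setminus\{v\}$, and let $\Delta=\beta_{n-h}-\beta_h$. We know
that $\beta_h\le\beta_j=b_v\le0.1$. An $h$-set containing $v$ belongs to $\UU$
exactly when its complement does not. Hence
$$1-\delta\le\alpha_h=1-\beta_{n-h}+\frac{n-h}h\,\beta_h,$$
which can be written as
\begin{equation}\label{eq:D1}
\Delta\le\delta+\frac{n-2h}h\,\beta_h.
\end{equation}
As $(n-2h)/h\le0.44$, it follows that $\beta_{n-h}\le0.16$. We apply
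Lemma~\ref{lem:spec} on the ground set $[n]\setminus\{v\}$. For $h\le i<n-h$ it
gives
$$\beta_{i+1}-\beta_i\ge\frac4{n-1}\,\beta_i(1-\beta_i)\ge\frac{3.3}n\,\beta_h.$$
Summing over $i$ and using $h\ge0.41n$, we obtain
$$\Delta\ge3.3\,\frac{n-2h}n\,\beta_h\ge\frac43\cdot\frac{n-2h}h\,\beta_h.$$
Together with (\ref{eq:D1}) this yields $\Delta\le\delta+\frac34\Delta$, so
$\Delta\le4\delta$.

Finally, $\mu_i(\EE)$ is a convex combination of $\beta_{i-1}$ and $\beta_i$.
Therefore $\mu_m(\EE)-\mu_{h+1}(\EE)\le\beta_m-\beta_h\le\Delta$.
\qed

\subsection{Kneser graphs}

We begin with the case of bounded $n/k$.

\begin{prop}\label{prop:main}
Let $2k<n<6k$ and $q\ge0$. If $KG(n,k)$ has a $(qk+1)$-fold coloring with $qn+D$
colors, then
$$D>\frac{(n-2k)^2}{1600\,n}.$$
\end{prop}

\proof
Extend the class of each color $c$ to a maximal intersecting family $\UU_c$, and
put $\delta_c=1-\alpha_k(\UU_c)\ge0$. Every $k$-set lies in more than $qk$ of
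these families, so $\sum_c\alpha_k(\UU_c)>qn$. In other words,
\begin{equation}\label{eq:sum}
\sum_c\delta_c<D.
\end{equation}
In particular $D\ge1$.

Write $d=n-2k$ and suppose that $D\le d^2/(1600n)$. Then $n\ge d\ge1600$. Put
$w=\lfloor d/8\rfloor$, $m=\lfloor n/2\rfloor$ and $h=m-w-1$. Since $d<2n/3$, we
have
$$d/9\le w\le n/12\qquad\text{and}\qquad h-k\ge d/3.$$
By Lemma~\ref{lem:kat}, $\alpha_h(\UU_c)\ge1-\delta_c$ for every $c$.

\medskip\noindent
{\em Centers and errors.}
Call a color $c$ {\em regular} if $\delta_c\le w/(10n)$. For such a color
Lemma~\ref{lem:center} provides a point $v_c$, its {\em center}, and we let
$\EE_c=\{U:\ U\setminus\{v_c\}\in\UU_c\}$. The other colors get no center, and
for them we let $\EE_c=\UU_c$. In both cases $\EE_c\subseteq\UU_c$, so
$\mu_m(\EE_c)\le1/2$. We also have
\begin{equation}\label{eq:growth}
\mu_m(\EE_c)-\mu_{h+1}(\EE_c)\le11\delta_c.
\end{equation}
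For regular colors this follows from Lemma~\ref{lem:center}. For the others the
left-hand side is at most
$$\frac mn-(1-\delta_c)\frac{h+1}n\le\frac wn+\frac{\delta_c}2\le11\delta_c.$$

Define the {\em weight} $g(v)$ of a point $v$ as the number of colors with center
$v$ minus $q$, and write $g(U)=\sum_{v\in U}g(v)$. The weights are integers and
$g([n])\le D$. If a set belongs to $\UU_c$, then either it contains the center of
$c$ or it belongs to $\EE_c$. As every $k$-set has $qk+1$ colors,
\begin{equation}\label{eq:key}
g(B)+|\{c:\ B\in\EE_c\}|\ge1\qquad\text{for every $k$-set $B$.}
\end{equation}
We will find a set violating (\ref{eq:key}).

\medskip\noindent
{\em Choosing a large set.}
By (\ref{eq:sum}) and (\ref{eq:growth}) there is a $j$ with $h<j<m$ and
$$\sum_c\bigl(\mu_{j+1}(\EE_c)-\mu_j(\EE_c)\bigr)\le\frac{11D}w.$$
For a $j$-set $A$ let $Z(A)=\sum_c\tau_{\EE_c}(A)$. If $A$ is uniformly random,
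then $\E g(A)\le D/2$, and Lemma~\ref{lem:del} gives
$\E Z(A)\le11nD/w\le99nD/d$. Therefore
$$\E\bigl(g(A)+4Z(A)\bigr)\le\frac{400nD}d\le\frac d4.$$
Fix a $j$-set $A$ such that, writing $Z=Z(A)$,
\begin{equation}\label{eq:A}
g(A)+4Z\le d/4.
\end{equation}

The number $Z$ controls the errors in two ways. First, $A$ belongs to at most $Z$
of the families $\EE_c$, and so does each of its subsets. Second, taking the union
of the deleted sets in the definitions of the $\tau_{\EE_c}(A)$, we get a set
$X\subseteq A$ with $|X|\le Z$ such that no subset of $A\setminus X$ belongs to
any $\EE_c$.

\medskip\noindent
{\em Choosing a vertex.}
Let $B$ consist of $k$ points of $A$ with the smallest weights. By
(\ref{eq:key}),
\begin{equation}\label{eq:B}
g(B)>-Z.
\end{equation}
We have $g(B)\le\frac kj\,g(A)$ and $k/j\ge1/3$. If $Z\ge d/4$, then (\ref{eq:A})
gives $g(A)\le-3Z$, and so $g(B)\le-Z$, contrary to (\ref{eq:B}). Hence
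$Z<d/4<k$.

Now (\ref{eq:B}) shows that $B$ has a point of non-negative weight. Consequently
all weights in $A\setminus B$ are non-negative.

By (\ref{eq:key}), the set $A\setminus X$ has fewer than $k$ points of weight at
most $0$. So $A$ has at least $j-k-Z$ points of weight at least $1$. Since
$A\setminus B$ consists of the $j-k$ heaviest points of $A$, it too has at least
$j-k-Z$ such points. Using (\ref{eq:A}) and $j-k\ge d/3$, we conclude that
$$g(B)\le g(A)-(j-k-Z)\le\frac d4-4Z-\frac d3+Z\le-Z.$$
This contradicts (\ref{eq:B}).
\qed

\medskip
Larger values of $n/k$ are handled by splitting the ground set, as in \cite{HX}.

\medskip\noindent
{\bf Theorem~\ref{thm:main}} (restated) {\em For all $n>2k$ and $q\ge0$,
$$\chi_{qk+1}(KG(n,k))>qn+\frac{(n-2k)^2}{15000\,n}.$$}

\proof
For $n<6k$ this follows from Proposition~\ref{prop:main}. Otherwise partition
$[n]$ into sets $V_i$ of sizes $n_i$ with $3k\le n_i<6k$. The $k$-subsets of $V_i$
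induce a copy of $KG(n_i,k)$. Different copies are completely joined, so they
share no color. Since $(n_i-2k)^2/n_i\ge n_i/9$, Proposition~\ref{prop:main} shows
that the $i$th copy uses more than $qn_i+n_i/14400$ colors. In total more than
$qn+n/14400$ colors are used, and $n\ge(n-2k)^2/n$.
\qed

\medskip\noindent
{\em Remark 1.}
The following example indicates why this method stops at the order $(n-2k)^2/n$.
Split $[n]$ into $D$ blocks of equal odd size, and take for each block the family
of sets containing most of its points. A typical set of about $n/2$ points must
lose on the order of $\sqrt{nD}$ points to leave all these families. This is more
than $n-2k$ once $D$ is much larger than $(n-2k)^2/n$. The large sets avoiding all
the families are atypical, and for $q=0$ it is the Borsuk-Ulam theorem that finds
such sets in general.
\hfill$\Diamond$

\section{Upper bound}\label{sect:up}

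Here we turn a coloring with few colors in every neighborhood into a
multicoloring. The idea is that the colors a vertex does not see can take over the
role of the stars at one point.

\medskip\noindent
{\bf Theorem~\ref{thm:local}} (restated) {\em For $G=KG(n,k)$ we have
$$\chi_f(G)\le\sigma(n,k)\le\psi(G)\le\chi(G).$$}

\proof
The first inequality follows from $\chi_{qk+1}(G)\ge(qk+1)\chi_f(G)=qn+n/k$, and
the last one is immediate from the definition of $\psi$.

For the middle one write $\psi=\psi(G)$. Take a proper coloring $c$ in which every
neighborhood has at most $\psi-1$ colors. It uses at least $\psi$ colors, say
$q+\psi$ of them. We distribute these colors anew. A vertex $A$ with $1\notin A$
keeps the single color $c(A)$. A vertex $A$ with $1\in A$ receives all the colors
that $c$ does not use on its neighborhood, and there are at least $q+1$ of these.
Of two adjacent vertices at least one avoids the point $1$, so they receive
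disjoint color sets.

Next, for each point $v\ne1$ introduce $q$ new colors and give them to all
vertices containing $v$. A vertex avoiding $1$ now has $qk+1$ colors. A vertex
containing $1$ has at least $q(k-1)+q+1=qk+1$ colors, and we discard any surplus.
The total number of colors is $q+\psi+q(n-1)=qn+\psi$. Hence
$\sigma(n,k)\le\psi$.
\qed

\section{Further remarks}\label{sect:rem}

\subsection{Stahl's conjecture and shortest paths in the cube}

We end with a sufficient condition for the exact formula that does not mention
colorings. A shortest path in the cube from a set $A$ to its complement removes
each point of $A$ once and adds each other point once, in some order.

\begin{prop}\label{prop:path}
Let $n>2k$. Suppose that for every family $\RR$ of subsets of $[n]$ that contains
all $k$-sets and no $(n-k)$-set, there is a shortest path from some $k$-set to its
complement on which every removal leads from a set outside $\RR$ to a set in
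$\RR$. Then Stahl's conjecture holds for $KG(n,k)$.
\end{prop}

\proof
Put $d=n-2k$, and suppose there is a $(qk+1)$-fold coloring with at most $qn+d+1$
colors. Let $f(U)$ be the set of colors appearing on the $k$-subsets of $U$. Let
$\RR$ consist of the $k$-sets and of all sets obtained from them by adding points
one at a time so that $|f|$ grows by at least $q+1$ in each step.

An $(n-k)$-set in $\RR$ would carry at least $qk+1+(q+1)d$ colors. Its complement
carries $qk+1$ others, giving at least $qn+d+2$ colors in total. So $\RR$ contains
no $(n-k)$-set.

Take the path provided by the hypothesis, and let $A$ be its first set. Along the
path additions lose no color, and each of the $k$ removals loses at most $q$
colors by the definition of $\RR$. Thus one of the $qk+1$ colors of $A$ belongs to
$f([n]\setminus A)$. This is impossible, as all $k$-subsets of $[n]\setminus A$
are adjacent to $A$.
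\qed

\medskip
We do not know whether the hypothesis always holds, even for $n=2k+2$. It
resembles the conjecture of Leader and Long \cite{LL} that every $2$-coloring of
the edges of the cube admits a shortest antipodal path with at most one change of
color.

\begin{thebibliography}{99}

\bibitem{CGJ} V. Chv\'atal, M. R. Garey, D. S. Johnson, Two results concerning
multicoloring, {\em Ann. Discrete Math.} {\bf 2} (1978), 151--154.

\bibitem{DT} S. Das, T. Tran, Removal and stability for Erd\H os-Ko-Rado,
{\em SIAM J. Discrete Math.} {\bf 30} (2016), 1102--1114.

\bibitem{EFHKRS} P. Erd\H os, Z. F\"uredi, A. Hajnal, P. Komj\'ath, V. R\"odl,
\'A. Seress, Coloring graphs with locally few colors, {\em Discrete Math.}
{\bf 59} (1986), 21--34.

\bibitem{EKR} P. Erd\H os, C. Ko, R. Rado, Intersection theorems for systems of
finite sets, {\em Quart. J. Math. Oxford} {\bf 12} (1961), 313--320.

\bibitem{Fri} E. Friedgut, On the measure of intersecting families, uniqueness and
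stability, {\em Combinatorica} {\bf 28} (2008), 503--528.

\bibitem{FKN} E. Friedgut, G. Kalai, A. Naor, Boolean functions whose Fourier
transform is concentrated on the first two levels, {\em Adv. in Appl. Math.}
{\bf 29} (2002), 427--437.

\bibitem{GM} C. Godsil, K. Meagher, {\em Erd\H os-Ko-Rado Theorems: Algebraic
Approaches}, Cambridge University Press, 2016.

\bibitem{HX} J. van den Heuvel, X. Xu, Multi-colouring of Kneser graphs: notes on
Stahl's conjecture, arXiv:2407.05730.

\bibitem{Kat} G. O. H. Katona, A simple proof of the Erd\H os-Chao Ko-Rado
theorem, {\em J. Combin. Theory Ser. B} {\bf 13} (1972), 183--184.

\bibitem{KMMOZ} J. Kincses, G. Makay, M. Mar\'oti, J. Oszt\'enyi, L. Z\'adori, A
special case of the Stahl conjecture, {\em European J. Combin.} {\bf 34} (2013),
502--511.

\bibitem{KPS} J. K\"orner, C. Pilotto, G. Simonyi, Local chromatic number and
Sperner capacity, {\em J. Combin. Theory Ser. B} {\bf 95} (2005), 101--117.

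\bibitem{LL} I. Leader, E. Long, Long geodesics in subgraphs of the cube,
{\em Discrete Math.} {\bf 326} (2014), 29--33.

\bibitem{Lov} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy,
{\em J. Combin. Theory Ser. A} {\bf 25} (1978), 319--324.

\bibitem{Mar} K. Marton, A simple proof of the blowing-up lemma, {\em IEEE Trans.
Inform. Theory} {\bf 32} (1986), 445--446.

\bibitem{Osz} J. Oszt\'enyi, Proof of Stahl's conjecture in some new cases,
{\em Discrete Appl. Math.} (2020).

\bibitem{ST} G. Simonyi, G. Tardos, Local chromatic number, Ky Fan's theorem, and
circular colorings, {\em Combinatorica} {\bf 26} (2006), 587--626.

\bibitem{St76} S. Stahl, $n$-tuple colorings and associated graphs,
{\em J. Combin. Theory Ser. B} {\bf 20} (1976), 185--203.

\bibitem{St98} S. Stahl, The multichromatic numbers of some Kneser graphs,
{\em Discrete Math.} {\bf 185} (1998), 287--291.

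\end{thebibliography}

\end{document}
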